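\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ddim}{ddim}

\begin{document}

\title{Chaining, Interpolation, and Renorming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Handel bounded the chaining functional $\gamma_2$ of a symmetric convex
set in terms of the entropy numbers of certain thin subsets that arise from
real interpolation. His bound is not always sharp. We prove a two-sided form
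of it. Every symmetric compact convex set $B$ in Hilbert space lies within a
factor $1+\varepsilon$ of a convex set whose thin subset at every level $t$
has doubling dimension $O(t^2w(B)^2/\varepsilon^2)$, where $w(B)$ is the
Gaussian width. Consequently, the interpolation bound is sharp for every such
set, provided that the gauge is slightly perturbed and entropy is measured
locally. The proof is a fixed point argument, and it yields the majorizing
measure theorem as a byproduct. We also show that the dependence on
$\varepsilon$ is optimal, that with ordinary entropy numbers the best
renorming loses a factor $\sqrt{\log\log d}$ in dimension $d$ in the worst
case, and that the result fails in general Banach spaces.
\end{abstract}

\maketitle

\section{Introduction}

The size of a Gaussian process is determined by the metric geometry of its
index set. To state this fact precisely, let $T$ be a subset of a real
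Hilbert space, let $x\mapsto\langle g,x\rangle$ be the standard Gaussian
process on that space, and put
$$
	w(T):=\E\sup_{x\in T}\langle g,x\rangle,\qquad
	\gamma_p(T):=\inf_{|T_n|<2^{2^n}}\sup_{x\in T}
	\sum_{n\ge0}2^{n/p}d(x,T_n).
$$
(The expectation of a supremum is understood as a supremum over finite
subsets. The second definition makes sense in any metric space and for any
$p>0$.)

\begin{thm}[Talagrand \cite{Tal14}]
\label{thm:mm}
We have $w(T)\asymp\gamma_2(T)$.
\end{thm}

Here $a\lesssim b$ means that $a\le Cb$ for a universal constant $C$, and
$a\asymp b$ means that $a\lesssim b\lesssim a$. The inequality
$w(T)\lesssim\gamma_2(T)$ is elementary. The difficulty, both in proving the
converse and in using it, is to find good nets $T_n$. If each net is spread
uniformly over $T$, one obtains Dudley's bound
$\gamma_2(T)\le\sum_n2^{n/2}e_n(T)$ \cite{Dud67} in terms of the entropy numbers
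$$
	e_n(T):=\inf_{|S|<2^{2^n}}\sup_{x\in T}d(x,S).
$$
This can already give the wrong order for ellipsoids.

Van Handel discovered that for convex sets, real interpolation indicates
where the nets should be placed. Let $B$ be a symmetric compact convex subset
of a Banach space $(X,\|\cdot\|)$, with gauge $\|\cdot\|_B$ and support
function $h_B(z):=\sup_{y\in B}\langle z,y\rangle$. Its \emph{thin subsets} are
$$
	B_t:=\{y\in B:\exists\,z\in X^*\text{ with }
	\langle z,y\rangle=\|y\|_B,\ h_B(z)\le1,\ \|z\|^*\le t\}.
$$

\begin{thm}[{\cite[Theorem 1.2]{vH1}}]
\label{thm:vh}
For every symmetric compact convex $B\subset X$,
$$
	\gamma_2(B)\lesssim I(B):=\inf_{a>0}\bigg\{\frac1a+
	\sum_{n\ge0}2^{n/2}e_n(B_{a2^{n/2}})\bigg\}.
$$
\end{thm}

This bound is sharp for ellipsoids and octahedra, but a small perturbation of
an octahedron can make it no better than Dudley's bound
\cite[\S3.3]{vH1}. Two sources of loss have been identified. First, the sets
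$B_t$ are unstable, so that an equivalent gauge may give a better result
\cite[Remark 2.4]{vH1}. Second, it may be wasteful to discretize $B_t$
uniformly \cite[\S4.3]{vH2}. We will show that in Hilbert space these are the
only sources of loss, and that the second is removed by simply measuring
entropy locally.

For a nonempty set $A$, define the \emph{local entropy numbers}
$$
	\bar e_n(A):=\sup\big\{e_n(A')-\tfrac18\diam A':
	A'\subseteq A\text{ nonempty and bounded}\big\}.
$$
Thus $0\le\bar e_n(A)\le e_n(A)$. The \emph{doubling dimension} of $A$ is
$\ddim A:=\log_2M$, where $M$ is the least integer such that every bounded
$A'\subseteq A$ is a union of at most $M$ sets of diameter at most
$\frac12\diam A'$. We put
$$
	\bar I(B):=\inf_{a>0}\bigg\{\frac1a+
	\sum_{n\ge0}2^{n/2}\bar e_n(B_{a2^{n/2}})\bigg\},\qquad
	\Delta(B):=\sup_{t>0}\frac{\sqrt{\ddim B_t}}{t}.
$$
Our main result is the following two-sided form of Theorem \ref{thm:vh}.

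\begin{thm}
\label{thm:main}
Let $B$ be a symmetric compact convex subset of a Banach space $X$.
\begin{enumerate}[(i)]
\item We have $\gamma_2(B)\lesssim\bar I(B)\le\min\{I(B),2\Delta(B)\}$.
\item If $X$ is a Hilbert space and $0<\varepsilon\le1$, there is a symmetric
compact convex set $L$ with $B\subseteq L\subseteq(1+\varepsilon)B$ such that
$$
	\ddim L_t\lesssim\frac{t^2w(B)^2}{\varepsilon^2}
	\quad\text{for all }t>0.
$$
\end{enumerate}
In particular, in Hilbert space there is a symmetric compact convex set $L$
with $B\subseteq L\subseteq2B$ and
\begin{equation}
\label{eq:twosided}
	\gamma_2(B)\asymp\bar I(L)\asymp\Delta(L)\asymp w(B).
\end{equation}
\end{thm}

To deduce \eqref{eq:twosided} from (i) and (ii), note that
$w(B)\lesssim\gamma_2(B)\le\gamma_2(L)\lesssim\bar I(L)\lesssim\Delta(L)
\lesssim w(B)$. Only the elementary half of Theorem \ref{thm:mm} is used here,
and the other half is not used anywhere in the proof. Applied to
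$B=\conv(T-T)$ for finite $T$, the argument therefore gives a new proof of
that theorem.

The model for part (ii) is the unit ball $B$ of $\ell_1^d$. There $B_t$
consists of the vectors in $B$ with at most $t^2$ nonzero coordinates, so that
$\ddim B_t\lesssim t^2\log d\asymp t^2w(B)^2$. Part (ii) says that, up to an
arbitrarily small perturbation, every symmetric convex set has a scale of
``sparse vectors'' that obeys the same estimate. For a suitable
$a\asymp1/w(B)$, every term of the series in $\bar I(L)$ then vanishes.

The passage from $B$ to $L$ cannot be omitted (Remark \ref{rem:simplex}). Our
second result shows that the other features of Theorem \ref{thm:main} are
necessary as well. In its statement, $B$ and $L$ denote symmetric compact
convex sets.

\begin{thm}
\label{thm:opt}
The following hold.
\begin{enumerate}[(i)]
\item For each $0<\varepsilon\le1$ there is a set $B\ne\{0\}$ in Euclidean
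space such that $\Delta(L)\gtrsim w(B)/\varepsilon$ whenever
$B\subseteq L\subseteq(1+\varepsilon)B$.
\item Let $d\ge4$. For every $B$ in Euclidean $\R^d$ there is a set $L$ with
$B\subseteq L\subseteq2B$ and
$$
	I(L)\lesssim\gamma_2(B)\sqrt{\log\log d}.
$$
For some $B\ne\{0\}$ in $\R^d$, the reverse inequality holds for every
$L\supseteq B$.
\item For each $r\ge1$ there is a set $B$ in a finite-dimensional Banach space
such that $\gamma_2(B)\lesssim1$, while $\bar I(L)\gtrsim r$ for every
$L\supseteq B$.
\end{enumerate}
\end{thm}

Let us outline the proof of Theorem \ref{thm:main}(ii). By Sudakov's
inequality, $L_t$ has small dimension if the normal cone of $L$ is large at
every point of $L_t\cap\partial L$, in the sense that it passes close to a
Gaussian vector. A convex cone is large in this sense when its Gaussian
barycenter is short. Membership in $L_t$ only tells us that the normal cone
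contains a short norming functional, so we need to relate this functional to
the barycenter. To do so, wherever the desired estimate fails, we pull the
boundary outwards in the direction of the offending functional, subject to a
budget on the Gaussian width. The gradient of the width with respect to a
vertex is a multiple of the barycenter of its normal cone. At an equilibrium,
barycenters must therefore line up with the directions of pulling, and this
forces the estimate to hold at one of the points being pulled. It follows that
nothing is being pulled at all. An equilibrium exists by Brouwer's theorem. In
order to stay inside $(1+\varepsilon)B$, we carry out this argument with one
additional coordinate.

The closest earlier work is van Handel's sequel \cite{vH2}. Its contraction
principle can attain the correct order of $\gamma_2$, and recovers
Theorem~\ref{thm:mm}, by means of controls $s_n(x)$ that vary from point to
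point. Part (i) of Theorem \ref{thm:main} is a direct application of that
method. The new content lies in part (ii), which shows that the original thin
sets of a single gauge always suffice, and in Theorem \ref{thm:opt}. Pathak and
Zhivotovskiy \cite{PZ26} obtained formulas for the width of a convex set that
bypass chaining. They also showed that localizing the entropy does not improve
Dudley's bound, in contrast to what happens for Theorem \ref{thm:vh}.
Information-theoretic proofs of Theorem~\ref{thm:mm} were recently found by Liu
\cite{Liu25} and Zadik \cite{Zad26}. To our knowledge, none of these works
gives a converse to Theorem \ref{thm:vh}.

Our construction of $L$ is not explicit, and it uses Gaussian measure. It
therefore does not supply the purely geometric proof of
$\gamma_2(\conv T)\lesssim\gamma_2(T)$ that is asked for in \cite[\S2.4]{Tal14}.

Section \ref{sec:local} proves part (i) of Theorem \ref{thm:main}. Section
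\ref{sec:renorm} proves part (ii), and derives from it a characterization of
$\gamma_p$ for $p>2$. Theorem \ref{thm:opt} is proved in section \ref{sec:ex}.

\section{Interpolation and Local Entropy}
\label{sec:local}

In this section we establish the upper bound, for all the functionals
$\gamma_p$. We begin with a statement about metric spaces, and then apply it to
the thin subsets of a convex set.

\subsection{Chaining along sets of small local entropy}

Halving diameters three times shows that
\begin{equation}
\label{eq:vanish}
	\bar e_n(A)=0\quad\text{whenever}\quad3\ddim A<2^n.
\end{equation}
The next lemma therefore allows the nets in the definition of $\gamma_p$ to be
replaced by sets of doubling dimension $O(2^n)$. Its proof follows the second
proof of the contraction principle \cite[Theorem 3.1]{vH2}.

\begin{lem}
\label{lem:chain}
Let $T,S_0,S_1,\ldots$ be nonempty subsets of a metric space, with $T$ bounded.
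Then
$$
	\gamma_p(T)\lesssim\sup_{x\in T}\sum_{n\ge0}2^{n/p}d(x,S_n)
	+\sum_{n\ge0}2^{n/p}\bar e_n(S_n),
$$
with a constant depending only on $p$.
\end{lem}

\begin{proof}
Write $\eta_n:=\bar e_n(S_n)$ and $D:=\diam T$. We may assume that $D>0$ and
that all $\eta_n$ are finite. Fix an integer $k\ge1$ with
$4^{-k}2^{1/p}\le\frac12$. We construct partitions $\mathcal A_n$ of $T$,
starting from $\mathcal A_{-1}:=\{T\}$.

A cell $A\in\mathcal A_{n-1}$ is divided as follows. Its points with
$d(x,S_n)>D$ form one new cell. For each remaining point, let $s(x)$ be the
least element of $\{2^{-j}D:0\le j\le2kn\}$ that is at least $d(x,S_n)$. Then
$s(x)\le2d(x,S_n)+4^{-kn}D$. Fix a value $s$, and map each $x\in A$ with
$s(x)=s$ to a point of $S_n$ within distance $2s$. The image has diameter at
most $\diam A+4s$. By the definition of $\eta_n$, any bounded
$A'\subseteq S_n$ can be split into fewer than $2^{2^n}$ sets of diameter at
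most $\frac14\diam A'+2\eta_n+s$. We split the image $k$ times in this way and
pull the pieces back to $A$. This produces at most $2^{k2^n}$ new cells, each
of diameter at most
$$
	4^{-k}(\diam A+4s)+\tfrac43(2\eta_n+s)+4s
	\le4^{-k}\diam A+3\eta_n+7s.
$$

Let $D_n(x)$ be the diameter of the cell of $\mathcal A_n$ containing $x$. In
all cases,
$$
	D_n(x)\le4^{-k}D_{n-1}(x)+3\eta_n+14d(x,S_n)+7\cdot4^{-kn}D.
$$
Multiply by $2^{n/p}$, sum over $0\le n\le N$, absorb the first term on the
right, and let $N\to\infty$. We obtain
$$
	\sum_{n\ge0}2^{n/p}D_n(x)\lesssim
	D+\sum_{n\ge0}2^{n/p}\big(d(x,S_n)+\eta_n\big).
$$
Moreover, $|\mathcal A_n|\le\prod_{j=0}^n(2kj+2)2^{k2^j}<2^{2^{n+n_0}}$ for
some $n_0=n_0(p)$. Let $T_{n+n_0}$ contain one point of each cell of
$\mathcal A_n$, and let $T_n$ be a single point of $T$ for $n<n_0$. These nets
give the claim with an additional term $D$ on the right.

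To remove that term, apply the definition of $\eta_0$ to two-point sets. This
gives $\diam S_0\le\frac83\eta_0$, and hence
$D\le\frac83\eta_0+2\sup_{x\in T}d(x,S_0)$.
\end{proof}

\subsection{The upper bound}

The $K$-functional of a symmetric compact convex set $B\subset X$ is
$$
	K_B(t,x):=\inf_{y\in X}\{\|y\|_B+t\|x-y\|\}.
$$
It is nondecreasing in $t$, is convex and $t$-Lipschitz in $x$, and takes
values in $[0,1]$ on $B$. We use the following facts from
\cite[Proposition 2.5 and its proof]{vH1}. For $t>0$ the infimum is attained,
for $x\in B$ it is attained at a point $\pi_t(x)\in B_t$, and
\begin{equation}
\label{eq:thin}
	B_t=\{y\in B:K_B(t,y)=\|y\|_B\}.
\end{equation}
Using $\pi_t(x)$ as a competitor for $K_B(s,x)$ gives
\begin{equation}
\label{eq:incr}
	K_B(t,x)-K_B(s,x)\ge(t-s)\,d(x,B_t)
	\quad\text{for }x\in B,\ 0\le s<t.
\end{equation}

\begin{prop}
\label{prop:upper}
For every symmetric compact convex $B\subset X$ and all $a,p>0$,
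$$
	\gamma_p(B)\lesssim\frac1a+\sum_{n\ge0}2^{n/p}\bar e_n(B_{a2^{n/p}})
	\qquad\text{and}\qquad
	\gamma_p(B)\lesssim\sup_{t>0}\frac{(\ddim B_t)^{1/p}}{t},
$$
with constants depending only on $p$.
\end{prop}

\begin{proof}
Summing \eqref{eq:incr} with $t=a2^{n/p}$ and $s=a2^{(n-1)/p}$ gives
$\sum_n2^{n/p}d(x,B_{a2^{n/p}})\lesssim1/a$ for $x\in B$. The first inequality
now follows from Lemma \ref{lem:chain}. If $\ddim B_t\le(Rt)^p$ for all $t$ and
$a=4^{-1/p}/R$, then the series vanishes by \eqref{eq:vanish}. This gives the
second inequality.
\end{proof}

For $p=2$, the last step shows that $\bar I(B)\le2\Delta(B)$. As
$\bar e_n\le e_n$, we have proved Theorem \ref{thm:main}(i).

\section{Renorming}
\label{sec:renorm}

We now turn to the converse, and work in Hilbert space throughout this section.
We will prove a somewhat stronger statement than Theorem \ref{thm:main}(ii),
which controls $L_t$ near each of its points at all scales at once.

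\begin{thm}
\label{thm:secant}
Let $B$ be a symmetric compact convex subset of a Hilbert space, and let
$0<\varepsilon\le1$. There is a symmetric compact convex set $L$ with
$B\subseteq L\subseteq(1+\varepsilon)B$ such that, for all $t>0$ and $y\in L_t$,
$$
	\E\sup_{y'\in L_t\setminus\{y\}}
	\frac{\langle g,y'-y\rangle_+}{\|y'-y\|}
	\le\frac{240\,t\,w(B)}{\varepsilon}.
$$
\end{thm}

An empty supremum is taken to be zero. The probabilistic ingredient of the proof
is isolated in section \ref{sec:cone}. The construction is carried out for
polytopes in section \ref{sec:fixed}, and the general case follows by
approximation in section \ref{sec:limit}.

\subsection{Gaussian barycenters of cones}
\label{sec:cone}

Let $G$ be a standard Gaussian vector in $\R^m$, and let $Y$ have a log-concave
density with respect to the law of $G$. Harg\'e's inequality
\cite[Theorem 1.1]{Har04} states that
$$
	\E\varphi(Y-\E Y)\le\E\varphi(G)
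	\quad\text{for every convex }\varphi:\R^m\to\R.
$$
By Strassen's theorem \cite{Str65}, this is equivalent to the existence of a
coupling with
\begin{equation}
\label{eq:harge}
	\E[G\,|\,Y]=Y-\E Y.
\end{equation}
We use it to show that a cone with a short barycenter passes close to $G$, and
that the same is true of certain hyperplane sections of the cone.

\begin{lem}
\label{lem:cone}
Let $N\subseteq\R^m$ be a closed convex cone with $\Prob[G\in N]>0$, and let
$b:=\E[G\,|\,G\in N]$. Let $\nu\in N$, and let $\ell$ be a nonzero linear
functional with $\ell(b+\nu)=0$. Then $G$ can be coupled with a random vector
$Z\in N\cap\ker\ell$ so that
$$
	\E Z=2(b+\nu),\qquad\E\|G-Z\|\le3\|b+\nu\|+1.
$$
\end{lem}

\begin{proof}
As $N+s\nu\subseteq N$ for $s\ge0$, we have
$\Prob[G+s\nu\in N]\ge\Prob[G\in N]$. Differentiating at $s=0$ gives
$\langle b,\nu\rangle\ge0$, and so $\|b\|\le\|b+\nu\|$.

Let $Y$ have the law of $G$ conditioned on $N$, and couple it with $G$ as in
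\eqref{eq:harge}. Since $N$ is a cone and $\|G\|$ is independent of $G/\|G\|$,
we have $\E\|Y\|^2=m$. Therefore
$$
	\E\|G-(Y-b)\|^2=m-\E\|Y-b\|^2=\|b\|^2.
$$
Thus $W:=Y+\nu$ takes values in $N$, has mean $b+\nu$, and satisfies
$\E\|G-W\|\le2\|b+\nu\|$.

It remains to move $W$ into $\ker\ell$. The variable $\xi:=\ell(W)$ is centered
and a.s.\ nonzero, so $\kappa:=\E\xi_+=\E\xi_->0$. The vectors
$q_\pm:=\E[W\mathbf1_{\pm\xi>0}]$ lie in $N$ and satisfy
$\ell(q_\pm)=\pm\kappa$ and $q_++q_-=b+\nu$. Hence
$$
	Z:=W+\frac{\xi_+q_-+\xi_-q_+}{\kappa}
$$
lies in $N\cap\ker\ell$ and has mean $2(b+\nu)$. By \eqref{eq:harge},
$$
	q_\pm=(b+\nu)\,\Prob[\pm\xi>0]+\E[G\mathbf1_{\pm\xi>0}],
$$
and the last vector has norm at most $(2\pi)^{-1/2}\le\frac12$. Consequently
$\E\|Z-W\|\le\|q_+\|+\|q_-\|\le\|b+\nu\|+1$.
\end{proof}

\subsection{A fixed point argument}
\label{sec:fixed}

For a symmetric convex body $L\subset\R^d$ and $v\in\partial L$, let
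$\mathcal N_L(v):=\{\zeta:\langle\zeta,v\rangle=h_L(\zeta)\}$ be the normal cone
at $v$. We measure its size by
$$
	\Phi(L,v,t):=\E\min_{\zeta\in\mathcal N_L(v)}
	\bigg\{\frac{\|g-\zeta\|}{t}+h_L(\zeta)\bigg\}.
$$
This quantity is nonincreasing in $t$ and even in $v$. The distance from a
Gaussian vector to a normal cone is a standard way to bound Gaussian widths in
convex recovery problems \cite{CRPW12,ALMT14}, where it is computed for
particular norms. The next proposition is the main step of the paper.

\begin{prop}
\label{prop:fixed}
Let $B\subset\R^d$ be a symmetric polytope with nonempty interior and $w(B)=1$,
and let $0<\varepsilon\le1$. There is a symmetric convex body $L$ with
$B\subseteq L\subseteq(1+\varepsilon)B$ such that
$$
	\Phi(L,v,t)\le\frac{120}{\varepsilon}
	\quad\text{for all }t>0\text{ and }v\in L_t\cap\partial L.
$$
\end{prop}

\begin{proof}
Put $\delta:=\varepsilon/6$, so that $(1-3\delta)^{-1}\le1+\varepsilon$. Let
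$\mathcal L$ be the family of symmetric convex bodies between $B$ and
$(1+\varepsilon)B$. It is compact in the Hausdorff metric.

\textbf{Step 1.} We first reduce to finitely many conditions. For
$L\in\mathcal L$ and $x\notin2B$, let $v=v(L,x)$ be the point of $L$ nearest to
$x$, and put
$$
	z(L,x):=\frac{x-v}{\langle x-v,v\rangle}.
$$
The denominator equals $h_L(x-v)>0$. Both $v(L,x)$ and $z(L,x)$ are continuous
in $L$. Define
$$
	\mathcal G_x:=\big\{L\in\mathcal L:
	\Phi\big(L,v(L,x),\|z(L,x)\|\big)\le20/\delta\big\}.
$$
This set is closed. Indeed, let $L^j\to L$ and fix $g$. The minimizers $\zeta_j$
in the definition of $\Phi$ satisfy $\|g-\zeta_j\|\le\|g\|$, by comparison with
$\zeta=0$, and all their limit points lie in $\mathcal N_L(v(L,x))$. The minimum
is therefore lower semicontinuous in $L$, and Fatou's lemma applies.

It suffices to find a body $L$ that belongs to every $\mathcal G_x$. For if
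$v\in L_t\cap\partial L$, there is a vector $z$ with
$\langle z,v\rangle=h_L(z)=1$ and $\|z\|\le t$. For large $R$, the point
$x=v+Rz$ lies outside $2B$ and satisfies $v(L,x)=v$ and $z(L,x)=z$. Thus
$\Phi(L,v,t)\le\Phi(L,v,\|z\|)\le20/\delta$.

By compactness, we need only show that
$\mathcal G_{x_1}\cap\cdots\cap\mathcal G_{x_k}\ne\varnothing$ for given points
$x_1,\ldots,x_k\notin2B$. Fix continuous functions
$\alpha_i:\mathcal L\to[0,1]$ whose zero sets are the $\mathcal G_{x_i}$.

\textbf{Step 2.} We construct a candidate. For a configuration
$U=(u_i,c_i)_{i\le k}$ in $\mathcal D:=(B\times[0,\infty))^k$, define
$$
	\Psi_U(\zeta,s):=\max\Big\{h_B(\zeta),\
	\max_{i\le k}\big(|\langle u_i,\zeta\rangle|+c_is\big)\Big\},\qquad
	Q(U):=\E\Psi_U(g,\sigma).
$$
Here $\sigma:=|g_0|$, where $g_0$ is a standard Gaussian variable independent of
$g$. The function $Q$ is convex and continuous, and it equals $1$ when all $c_i$
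vanish. On the set
$$
	\mathcal C:=\{U\in\mathcal D:Q(U)\le2\}
$$
we have $c_i\le2/\E\sigma<3$. Thus $\mathcal C$ is nonempty, compact and convex.
For $U\in\mathcal C$, put
$$
	v_i:=\frac{u_i}{1-\delta c_i},\qquad
	L_U:=\conv\big(B\cup\{\pm v_1,\ldots,\pm v_k\}\big)\in\mathcal L,
$$
and define a continuous vector field $F=(F_i)_{i\le k}$ by
$$
	F_i(U):=\alpha_i(L_U)\,
	\big(x_i-v_i,\ \delta\langle x_i-v_i,v_i\rangle\big)\in\R^d\times\R.
$$
As in \cite{HS66}, we apply Brouwer's theorem to the map that sends $U$ to the
point of $\mathcal C$ nearest to $U+F(U)$. A fixed point $U$ satisfies
\begin{equation}
\label{eq:vi}
	\langle F(U),U'-U\rangle\le0\quad\text{for all }U'\in\mathcal C.
\end{equation}
From now on we fix such a $U$, and write $L=L_U$, $\Psi=\Psi_U$ and $F=F(U)$.
Call an index $i$ \emph{active} if $\alpha_i(L)>0$. We must show that no index
is active. Suppose, for a contradiction, that there is one.

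\textbf{Step 3.} We draw two consequences from \eqref{eq:vi}. Let $i$ be active
and write $q:=x_i-v_i$. Replace $(u_i,c_i)$ by a pair $(u',c')$ that is either
of the form $(y,0)$ with $y\in B$, or of the form $(\pm u_j,c_j)$. This does not
increase $\Psi$, so the new configuration lies in $\mathcal C$. With
$v':=u'/(1-\delta c')$, inequality \eqref{eq:vi} gives
$$
	0\ge\langle q,u'-u_i\rangle+\delta\langle q,v_i\rangle(c'-c_i)
	=(1-\delta c')\langle q,v'-v_i\rangle.
$$
The convex hull of the points $v'$ is $L$, so $v_i=v(L,x_i)$. For every active
$i$, we therefore have
\begin{equation}
\label{eq:force}
	F_i=\beta_i(z_i,\delta),\qquad\text{where }
	z_i:=z(L,x_i),\quad\beta_i>0,\quad\langle z_i,v_i\rangle=1.
\end{equation}
For inactive $i$ we have $F_i=0$.

Next, \eqref{eq:vi} says that $U$ maximizes the linear function
$\langle F,\cdot\rangle$ on $\mathcal D$ subject to the convex constraint
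$Q\le2$, which is strictly feasible. Hence there is a Lagrange multiplier
$\lambda\ge0$ such that $\lambda(Q(U)-2)=0$ and
\begin{equation}
\label{eq:lagr}
	U\text{ maximizes }\langle F,\cdot\rangle-\lambda Q
	\text{ on }\mathcal D.
\end{equation}
By \eqref{eq:force}, $\langle F,\cdot\rangle$ is unbounded above on
$\mathcal D$. Thus $\lambda>0$ and $Q(U)=2$.

\textbf{Step 4.} We select a cone. Let $\mathcal V$ be the set of pairs
$(\pm u_i,c_i)$ with $c_i>0$. Then $\Psi$ is the maximum of finitely many
distinct linear functionals on $\R^{d+1}$, namely the elements of $\mathcal V$
and the pairs $(y,0)$ with $y$ a vertex of $B$. Almost surely, exactly one of
them attains the maximum at $(g,\sigma)$. For $(u,c)\in\mathcal V$, consider the
closed convex cone
$$
	N_{u,c}:=\{(\zeta,s):s\ge0,\
	\langle u,\zeta\rangle+cs=\Psi(\zeta,s)\}.
$$
Up to null sets, the events $\{(g,\sigma)\in N_{u,c}\}$ partition
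$\Omega:=\{\Psi(g,\sigma)>h_B(g)\}$. Since $u_i\in B$ and $c_i<3$ for all $i$,
$$
	1=Q(U)-w(B)\le3\,\E[\sigma\mathbf1_\Omega].
$$
By Cauchy--Schwarz, $\E[\sigma\mathbf1_\Omega]^2\le\Prob[\Omega]$. It follows
that $\E[\sigma\,|\,\Omega]\le1/\E[\sigma\mathbf1_\Omega]\le3$. We can therefore
fix $(u,c)\in\mathcal V$ such that $N:=N_{u,c}$ satisfies
$$
	\omega:=\Prob[(g,\sigma)\in N]>0,\qquad
	b=(b',b_0):=\E[(g,\sigma)\,|\,(g,\sigma)\in N],\qquad b_0\le3.
$$
As $N\subseteq\{s\ge0\}$, the vector $b$ is also the mean of the standard
Gaussian vector $(g,g_0)$ conditioned on $N$.

\textbf{Step 5.} We compute the first-order condition at $(u,c)$. Let $J$ be the
set of indices $i$ with $(u_i,c_i)=(\pm u,c)$, and let $J'$ be the set of active
indices in $J$. Setting $c_i$ to zero for all $i\in J$ strictly decreases $Q$,
because $\omega>0$. If $J'$ were empty, this would leave
$\langle F,\cdot\rangle$ unchanged, contrary to \eqref{eq:lagr}. So
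$J'\ne\varnothing$. By Step 3, the point $v:=u/(1-\delta c)$ lies on
$\partial L$. In particular $u\ne0$, and there are unique signs $\theta_i$ with
$u_i=\theta_iu$ for $i\in J$. Put
$$
	\beta:=\sum_{i\in J'}\beta_i,\qquad
	\bar z:=\frac1\beta\sum_{i\in J'}\beta_i\theta_iz_i.
$$
By \eqref{eq:force}, $\langle\bar z,v\rangle=1$.

Given $y\in B$, $r\in\R$ and a small $\eta>0$, replace $(u_i,c_i)$ by
$\big(\theta_i(u+\eta(y-u)),\,c+\eta r\big)$ for every $i\in J$. The new
configuration lies in $\mathcal D$. We differentiate at $\eta=0$, using
dominated convergence and the a.s.\ uniqueness of the maximizing functional.
Only the cones $N_{u,c}$ and $N_{-u,c}$ contribute to the derivative of $Q$, and
their contributions are equal by symmetry. Thus \eqref{eq:lagr} gives
$$
	\beta\big(\langle\bar z,y-u\rangle+\delta r\big)
	\le2\lambda\omega\big(\langle b',y-u\rangle+b_0r\big).
$$
As $r$ is arbitrary, $\beta\delta=2\lambda\omega b_0$. As $y$ is arbitrary, the
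vector $\nu':=b_0\bar z/\delta-b'$ then satisfies
$\langle u,\nu'\rangle=h_B(\nu')=\Psi(\nu',0)$. In other words,
\begin{equation}
\label{eq:bary}
	\nu:=(\nu',0)\in N,\qquad b+\nu=\frac{b_0}{\delta}(\bar z,\delta).
\end{equation}

\textbf{Step 6.} We show that the normal cone at $v$ is large. Let
$\ell(\zeta,s):=\delta\langle v,\zeta\rangle-s$. Then $\ell(b+\nu)=0$ by
\eqref{eq:bary}. If $(\zeta,s)\in N\cap\ker\ell$, then
$$
	\Psi(\zeta,s)=(1-\delta c)\langle v,\zeta\rangle+cs=s/\delta.
$$
By the definition of $\Psi$, this implies $h_B(\zeta)\le s/\delta$ and
$|\langle v_i,\zeta\rangle|\le s/\delta$ for all $i$. Hence
$h_L(\zeta)\le s/\delta=\langle v,\zeta\rangle$, that is,
$$
	\zeta\in\mathcal N_L(v)\qquad\text{and}\qquad h_L(\zeta)=s/\delta.
$$

Put $t:=\|\bar z\|$. As $\sqrt{2/\pi}\,\|v\|\le w(L)\le2$, we have
$t\ge1/\|v\|\ge\frac13\ge2\delta$. Also $\|b+\nu\|\le3(t+\delta)/\delta$. Apply
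Lemma \ref{lem:cone} with $G=(g,g_0)$, and use the first $d$ coordinates of $Z$
as a competitor in the definition of $\Phi$. We obtain
$$
	\Phi(L,v,t)\le\frac{3\|b+\nu\|+1}{t}+\frac{2b_0}{\delta}
	\le\frac9\delta+\frac{10}{t}+\frac6\delta\le\frac{20}{\delta}.
$$
By the triangle inequality, $\|z_i\|\ge t$ for some $i\in J'$. Since
$v(L,x_i)=\pm v$, it follows that $L\in\mathcal G_{x_i}$. This contradicts the
fact that $i$ is active.
\end{proof}

\subsection{From normal cones to dimension}
\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:secant}]
We may assume that $0<w(B)<\infty$, as otherwise $L=B$ will do.

Suppose first that $B$ is a polytope. We may work in its linear span, since
norming functionals can be projected onto that span. As $(cL)_t=cL_{ct}$ for
$c>0$, we may also assume $w(B)=1$. Let $L$ be given by Proposition
\ref{prop:fixed}. Let $y\in L_t$ be nonzero, so that
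$v:=y/\|y\|_L\in L_t\cap\partial L$. For $y'\in L_t$ and
$\zeta\in\mathcal N_L(v)$, we have
$$
	\langle\zeta,y'-y\rangle\le h_L(\zeta)\big(\|y'\|_L-\|y\|_L\big)
	\le t\,h_L(\zeta)\|y'-y\|,
$$
where the second inequality is \eqref{eq:thin} for $y'$. Consequently
$$
	\frac{\langle g,y'-y\rangle_+}{\|y'-y\|}\le\|g-\zeta\|+t\,h_L(\zeta).
$$
The expected supremum is thus at most $t\,\Phi(L,v,t)\le120t/\varepsilon$. If
$y=0$, the same inequalities hold with $\zeta=g$, and give the bound
$t\,w(L)\le2t$. This proves the theorem for polytopes, with the constant $120$.

In general, choose symmetric polytopes $B^j\subseteq B$ that converge to $B$ in
the Hausdorff metric, and let $L^j$ be the corresponding sets. They lie in the
compact set $(1+\varepsilon)B$. Along a subsequence, they therefore converge to
a symmetric compact convex set $L$ with
$B\subseteq L\subseteq(1+\varepsilon)B$.

We claim that $d(y,L^j_{2t})\to0$ for every $y\in L_t$. Put $\rho:=\|y\|_L$, and
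choose $z$ with $\langle z,y\rangle=\rho$, $h_L(z)\le1$ and $\|z\|\le t$. Choose
also $y_j\in\rho L^j$ with $y_j\to y$. Then
$$
	\rho\ge K_{L^j}(2t,y_j)\ge K_{L^j}(t,y_j)\ge
	\frac{\langle z,y_j\rangle}{\max\{1,h_{L^j}(z)\}}\longrightarrow\rho.
$$
By \eqref{eq:incr}, $d(y_j,L^j_{2t})\to0$, which proves the claim. Every finite
subset of $L_t$ is thus a limit of finite subsets of $L^j_{2t}$, and the
estimate passes to the limit with $2t$ in place of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $L$ be as in Theorem \ref{thm:secant}, and let $A\subseteq L_t$ have
diameter $r>0$. If $y_1,\ldots,y_M\in A$ have mutual distances greater than
$r/4$, then Sudakov's inequality \cite{Tal14} gives
$$
	r\sqrt{\log M}\lesssim\E\max_{i\le M}\langle g,y_i-y_1\rangle
	\le r\,\frac{240\,t\,w(B)}{\varepsilon}.
$$
For a maximal such family, the balls of radius $r/4$ around the $y_i$ cover $A$.
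Hence $\ddim L_t\lesssim t^2w(B)^2/\varepsilon^2$.
\end{proof}

\subsection{Other chaining functionals}

For $p>2$, a converse to Proposition \ref{prop:upper} follows by interpolating
once more. Here we obtain a set that contains $B$, but that need not be
equivalent to $B$. We do not know whether the statement holds for $p<2$.

\begin{cor}
Let $2\le p<\infty$, and let $B$ be a symmetric compact convex subset of a
Hilbert space. Then, with constants depending only on $p$,
$$
	\gamma_p(B)\asymp\inf_{M\supseteq B}\,\sup_{t>0}
	\frac{(\ddim M_t)^{1/p}}{t},
$$
where $M$ ranges over symmetric compact convex sets.
\end{cor}

\begin{proof}
By Proposition \ref{prop:upper}, Theorem \ref{thm:main} and scaling, it suffices
to bound the infimum by a constant when $p>2$ and $\gamma_p(B)<1$. Choose nets
$T_n$ that witness the latter inequality, and put $T_{-1}:=\{0\}$. Each $x\in B$
can be written as $x=\sum_{n\ge0}u_n$, with $u_n\in T_n-T_{n-1}$ and
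$\sum_n2^{n/p}\|u_n\|\lesssim1$. The closed convex hull of the vectors
$\pm2^{-n/2}u/\|u\|$, where $n\ge0$ and $0\ne u\in T_n-T_{n-1}$, is compact and
has Gaussian width $O(1)$ by a union bound. By Theorem \ref{thm:main}, it is
contained in a set $L$ with $\diam L\lesssim1$ and $\ddim L_t\lesssim t^2$.

Let $R:=3^{p/2}>3$, and define $M$ by its gauge
$$
	\|x\|_M:=\sum_{i\ge0}(3/R)^iK_L(R^i,x).
$$
The set $M$ is closed, and lies within distance $3^{-i}$ of $R^iL$ for every
$i$, so it is compact. As $K_L(s,u_n)\le\min\{s,2^{n/2}\}\|u_n\|$, we have
$\|u_n\|_M\lesssim2^{n/p}\|u_n\|$. Thus $B\subseteq CM$ for some $C=C(p)$, and it
remains to show that $\ddim M_t\lesssim t^p$.

Let $j\ge0$ be the least integer with $t<3^j/2$. Let $x\in M_t$, let $y$ be a
minimizer for $K_L(R^j,x)$, and put $r:=\|x-y\|$. For $i\ge j$ we have
$K_L(R^i,y)\le\|y\|_L\le K_L(R^i,x)-R^jr$. For $i<j$ we have
$K_L(R^i,y)\le K_L(R^i,x)+R^ir$. Hence
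$$
	\|y\|_M\le\|x\|_M-3^jr+\sum_{i<j}3^ir\le\|x\|_M-3^jr/2.
$$
On the other hand, $\|x\|_M\le\|y\|_M+tr$ by \eqref{eq:thin}. So $r=0$, and
$\|x\|_L=K_L(R^j,x)\le R^j$. This shows that $M_t\subseteq R^jL_{R^j}$, and
therefore $\ddim M_t\lesssim R^{2j}\lesssim1+t^p$. Finally, $x\in M_t$ satisfies
$\|x\|\lesssim K_L(1,x)\le\|x\|_M\le t\|x\|$, so $M_t=\{0\}$ when $t$ is below a
universal constant.
\end{proof}

\section{Examples}
\label{sec:ex}

This section examines the limits of Theorem \ref{thm:main}. The three
subsections prove the three parts of Theorem \ref{thm:opt}.

\subsection{The cost of a small perturbation}

\begin{proof}[Proof of Theorem \ref{thm:opt}(i)]
Let $k:=\lfloor\varepsilon^{-2}\rfloor$, and consider the cylinder
$$
	B:=\{(y_0,y')\in\R\times\R^k:|y_0|\le1,\ \|y'\|\le k^{-1/2}\}.
$$
Then $w(B)\le2$. Let $B\subseteq L\subseteq(1+\varepsilon)B$, and let
$y=(1,y')$ with $\|y'\|\le\frac12k^{-1/2}$. Choose $z=(z_0,z')$ with
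$\langle z,y\rangle=\|y\|_L$ and $h_L(z)\le1$. As
$|z_0|+k^{-1/2}\|z'\|=h_B(z)\le1$, we have
$$
	1-\varepsilon\le\|y\|_L\le|z_0|+\tfrac12k^{-1/2}\|z'\|
	\le1-\tfrac12k^{-1/2}\|z'\|.
$$
Thus $\|z'\|\le2$ and $\|z\|\le3$. It follows that $L_3$ contains a
$k$-dimensional ball. By the isodiametric inequality $\ddim L_3\ge k$, so
$\Delta(L)\ge\sqrt k/3\gtrsim w(B)/\varepsilon$.
\end{proof}

\begin{rem}
\label{rem:simplex}
Local entropy alone does not repair the example of \cite[\S3.3]{vH1}. That
example, with perturbation parameter $\frac12$, is a set $B\subset\R^d$ with
$\gamma_2(B)\asymp\sqrt{\log d}$ such that $B_t$ contains a translate of the
standard simplex for all $t\ge2$. For $k\le\sqrt d$, there are at least
$d^{ck}$ subsets of $\{1,\ldots,d\}$ of size $k$ whose pairwise intersections
have size at most $k/2$. The uniform distributions on these sets have mutual
distances between $\sqrt{1/k}$ and $\sqrt{2/k}$. Hence
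$\bar e_n(B_t)\gtrsim2^{-n/2}\sqrt{\log d}$ when $t\ge2$ and
$\log d\le2^n\le\sqrt d$. For large $d$, this gives
$\bar I(B)\gtrsim(\log d)^{3/2}$.
\end{rem}

\subsection{Ordinary entropy numbers}

We next determine how much Theorem \ref{thm:vh} itself can gain from renorming.
The obstruction is that the thin sets must project onto every ball that $L$
contains.

\begin{lem}
\label{lem:ball}
Let $P$ be the orthogonal projection onto a subspace $E\subseteq\R^d$ with unit
ball $B_E$. If a symmetric compact convex set $L$ contains $\rho B_E$, where
$\rho>0$, then $P(L_t)\supseteq\rho B_E$ for all $t\ge1/\rho$.
\end{lem}

\begin{proof}
Let $0\ne x\in\rho B_E$ and $s:=\|x\|_{PL}\le1$. Choose $y\in sL$ with $Py=x$,
and $z\in E$ with $\langle z,x\rangle=s$ and $h_{PL}(z)=1$. Then $h_L(z)=1$, so
$\|z\|\le1/\rho$. Moreover $s=\langle z,y\rangle\le\|y\|_L\le s$. Thus
$y\in L_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(ii)]
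For the upper bound, assume $B\ne\{0\}$ and let $L$ be as in
\eqref{eq:twosided}. Given an integer $k\ge1$, put
$a:=1/(2\Delta(L)\sqrt k)$, so that $\ddim L_{a2^{n/2}}\le2^n/(4k)$. For $n=0$,
this forces $L_a=\{0\}$. For $n\ge1$, we cover $L$ by fewer than $2^{2^{n-1}}$
balls, intersect them with $L_{a2^{n/2}}$, and halve diameters $k$ times. This
shows that
$$
	e_n(L_{a2^{n/2}})\le2^{1-k}e_{n-1}(L).
$$
Sudakov's inequality gives $2^{n/2}e_n(L)\lesssim w(B)$, and the volumetric
covering bound gives $e_{n+1}(L)\le3\cdot2^{-2^n/d}e_n(L)$. Hence
$\sum_n2^{n/2}e_n(L)\lesssim w(B)\log d$, and
$$
	I(L)\lesssim\gamma_2(B)\big(\sqrt k+2^{-k}\log d\big).
$$
It remains to take $k=\lceil\log_2\log d\rceil$.

For the lower bound, let $m:=\lfloor\log_2d\rfloor-1$. Choose orthogonal
subspaces $E_1,\ldots,E_m$ of $\R^d$ with $\dim E_j=2^j$, denote by $P_j$ the
projections onto them, and put
$$
	B:=\conv\bigcup_{j=1}^m2^{-j/2}B_{E_j}.
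$$
As $\|P_jg\|$ has mean at most $2^{j/2}$ and variance at most $1$,
$$
	\gamma_2(B)\asymp\E\max_{j\le m}2^{-j/2}\|P_jg\|
	\le1+\sum_{j\ge1}2^{-j/2}\lesssim1.
$$
Let $L\supseteq B$ and $a>0$. Let $k\ge0$ be the least integer with
$a2^{k/2}\ge1$, so that $2^k\le1+2/a^2$. For $n=j+k$, Lemma \ref{lem:ball} and a
comparison of volumes give
$$
	e_n(L_{a2^{n/2}})\ge e_n(2^{-j/2}B_{E_j})\ge2^{-j/2}2^{-2^k}.
$$
Summing over $j\le m$, we conclude that
$$
	I(L)\ge\inf_{a>0}\Big\{\frac1a+\frac m2\,2^{-2/a^2}\Big\}
	\gtrsim\sqrt{\log(m+1)}\gtrsim\sqrt{\log\log d}.\qedhere
$$
\end{proof}

\subsection{A counterexample in Banach spaces}

As $K_L(t,\cdot)$ is convex, inequality \eqref{eq:incr} can be summed along any
martingale in $B$, whereas $\gamma_2(B)$ only concerns one point at a time. We
exploit this difference. The use of martingales to test for the existence of a
renorming is classical \cite{Pis75}. In our example, a martingale repeatedly
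moves to a complicated point of a simplex, and then erases that complexity by
moving to a vertex. It matters here that taking convex hulls can greatly
increase $\gamma_2$ outside Hilbert space; see \cite{ZZ26} for this phenomenon
in $L^p$.

Fix an integer $r\ge1$, and put $m_j:=64^{r+j}$ and $\rho_j:=m_j^{-1/2}$ for
$1\le j\le r$. Consider the rooted tree of height $r$ in which each vertex $v$
of depth $|v|=j-1$ has a set $C(v)$ of $m_j$ children. Let $V$ be the set of
vertices other than the root, and equip $X:=\R^V$ with the norm
$$
	\|x\|:=\max_{1\le j\le r}\ \max_{|v|=j-1}\ \rho_j\sum_{v'\in C(v)}|x_{v'}|.
$$
We identify a signed measure $\mu$ on the leaves with the vector
$(\mu(v))_{v\in V}$, where $\mu(v)$ is the measure of the set of leaves below
$v$. Let $B\subset X$ be the set of signed measures of total variation at most
$1$. Theorem \ref{thm:opt}(iii) follows from the next two lemmas.

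\begin{lem}
We have $\gamma_2(B)\lesssim1$.
\end{lem}

\begin{proof}
For $2^n<m_1$, let $S_n:=\{0\}$. For $2^n\ge m_1$, let $S_n$ consist of the
vectors whose support is covered by at most $r^3$ single vertices together with
blocks $C(v)$ of total size at most $2^n$. Note that
$\log_2(|V|+1)\le14r^2$ and $14r^5\le m_1$. Thus $S_n$ is a union of at most
$$
	(|V|+1)^{r^3+2^n/m_1}\le2^{2^{n+1}}
$$
subspaces of dimension at most $2^{n+1}$. A normed space of dimension $k$ has
doubling dimension at most $k\log_29$. Hence $\ddim S_n\le9\cdot2^n$, and
$\bar e_{n+5}(S_n)=0$ by \eqref{eq:vanish}. We apply Lemma \ref{lem:chain} to
the sets $S_{n-5}$. Since $\|\mu\|\le m_1^{-1/2}$ on $B$, it suffices to prove
that
\begin{equation}
\label{eq:tree}
	\sum_{n:\,2^n\ge m_1}2^{n/2}d(\mu,S_n)\lesssim1
	\quad\text{for every }\mu\in B.
\end{equation}

Call a vertex $v$ heavy if $|\mu|(v)>r^{-2}$, and light otherwise. There are at
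most $r^3$ heavy vertices in $V$. Let $\lambda(v)$ be the total $|\mu|$-mass of
the light children of $v$, and put
$$
	N_j(s):=\big|\{v:|v|=j-1,\ \lambda(v)>s\}\big|,\qquad
	D(\theta):=\sum_{j=1}^rm_jN_j(\theta/\rho_j).
$$
Given $\theta>0$, keep the coordinates of $\mu$ at the heavy vertices and in the
blocks $C(v)$ with $\rho_{|v|+1}\lambda(v)>\theta$, and set the others to zero.
This changes $\mu$ by at most $\theta$ in norm. Thus $d(\mu,S_n)\le\theta$
whenever $2^n\ge\max\{m_1,D(\theta)\}$. The sum in \eqref{eq:tree} is therefore
at most
$$
	\int_0^\infty\sum_{n:\,2^n<D(\theta)}2^{n/2}\,d\theta
	\lesssim\int_0^\infty\sqrt{D(\theta)}\,d\theta
	\le\sum_{j=1}^r\int_0^\infty\sqrt{N_j(s)}\,ds.
$$
We count heavy and light vertices separately in $N_j(s)$. As $\sqrt k\le k$ for
integers $k\ge0$, the heavy vertices contribute at most
$\sum_{v\text{ heavy}}\lambda(v)$ in total. This is at most $1$, because every
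path from the root contains at most one light child of a heavy vertex. The
number of light vertices counted by $N_j(s)$ is at most $1/s$, and it is zero
for $s\ge r^{-2}$. They contribute at most
$r\int_0^{r^{-2}}s^{-1/2}\,ds=2$.
\end{proof}

\begin{lem}
Every symmetric compact convex set $L\supseteq B$ satisfies
$\bar I(L)\ge r/640$.
\end{lem}

\begin{proof}
Group the children of each vertex into pairs. Let $v_0$ be the root, and let
$\mu_0$ be the uniform probability measure on the leaves. Given $v_{j-1}$,
select one child from each pair in $C(v_{j-1})$, independently and uniformly.
Let $\mu_j$ be the uniform probability measure on the leaves below the selected
children, and then let $v_j$ be uniformly distributed among those children. The
sequence $\mu_0,\ldots,\mu_r$ is a martingale in $B$.

Given $v_{j-1}$, the vector $\mu_j$ is uniformly distributed on a copy $\Sigma$
of the cube $\{0,1\}^{m_j/2}$. The norm of the difference of two points of
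$\Sigma$ is attained on the block $C(v_{j-1})$, and equals $2\rho_j$ times their
normalized Hamming distance.

Fix $a>0$. Define $n_j$ by $2^{n_j}=m_j/64$, and put
$t_j:=a2^{n_j/2}=a/(8\rho_j)$ and $t_0:=0$. Call $j$ regular if
$\bar e_{n_j}(L_{t_j})\le\rho_j/20$. We claim that
\begin{equation}
\label{eq:far}
	\E\,d(\mu_j,L_{t_j})\ge\rho_j/40\quad\text{for every regular }j.
\end{equation}
Indeed, let $\Sigma':=\{x\in\Sigma:d(x,L_{t_j})<\rho_j/20\}$. Moving each point
of $\Sigma'$ by less than $\rho_j/20$, we obtain a subset of $L_{t_j}$ of
diameter at most $\frac{21}{10}\rho_j$. Therefore
$$
	e_{n_j}(\Sigma')\le\Big(\frac{21}{80}+\frac1{20}+\frac1{20}\Big)\rho_j
	<\frac38\rho_j.
$$
Thus $\Sigma'$ is a union of fewer than $2^{m_j/64}$ sets of normalized Hamming
diameter at most $\frac38$. By Hoeffding's inequality, each such set has
probability at most $e^{-m_j/64}$. Hence $\Sigma'$ has probability at most
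$(2/e)^{m_j/64}<\frac12$, which proves \eqref{eq:far}.

By \eqref{eq:incr} and Jensen's inequality, for every $j$,
$$
	\E K_L(t_j,\mu_j)\ge\E K_L(t_{j-1},\mu_{j-1})
	+\frac{t_j}{2}\,\E\,d(\mu_j,L_{t_j}).
$$
The last term is at least $a/640$ when $j$ is regular. As $0\le K_L\le1$ on $B$,
there are at most $640/a$ regular indices. Each of the other indices satisfies
$2^{n_j/2}\bar e_{n_j}(L_{t_j})>1/160$. Consequently
$$
	r\le\frac{640}{a}+160\sum_{n\ge0}2^{n/2}\bar e_n(L_{a2^{n/2}}),
$$
and the lemma follows by taking the infimum over $a$.
\end{proof}

\end{document}
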